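\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\hS}{\widehat{S}}
\newcommand{\ii}{{\rm i}}
\newcommand{\p}{\partial}

\begin{document}

\title{Higher-spin symmetries of the Schr\"odinger equation\\ with a potential: rigidity and gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which potentials come closest to preserving the higher-spin symmetry of the free Schr\"odinger equation. The spatial dimension $d$ is arbitrary, and the potential is any analytic function of space and time. An equation that has as many symmetries of order at most $n$ as the free one, for a single $n\geq1$, is equivalent to the free one. For $n\geq 4d-1$ we find the exact second largest number of symmetries, and show that up to equivalence only $V=1/x_1^2$ attains it. In general the number of lost symmetries is either $O(n^{2d-2})$ or at least of order $n^{2d-1}$. The first case occurs exactly for the rational Calogero--Moser potentials whose poles obey time-dependent locus equations.
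\end{abstract}

\section{Introduction}

The point symmetries of a free quantum particle form the Schr\"odinger group \cite{Nie,Hag}, and it is known which of them survive in an external potential \cite{Nie2,Boyer}. There are also symmetries of higher order. Valenzuela \cite{Val} observed that boosts and translations generate a Weyl algebra of symmetries of the free equation, which contains the Schr\"odinger algebra. He identified it as a higher-spin algebra, analogous to Eastwood's algebra for the Laplacian \cite{East}. The free equation has no other differential symmetries \cite{NOF,BMM}, and these have been interpreted in Newton--Cartan geometry \cite{Gundry}.

Less is known about symmetries of arbitrary order in a general potential. Their determining equations are given in \cite{Nik}, and third order symmetries in one dimension lead to Weierstrass and Painlev\'e potentials \cite{FN}. The general result closest to ours is due to Sergheyev \cite{Ser}: for $d\leq4$, no scalar or vector potential gives more symmetries of order at most $n$ than the free equation has. It does not say when the bound is attained, or how closely it can be approached.

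In this paper we answer both questions for scalar potentials in every dimension. We show that \textit{the free equation is characterized by the number of its symmetries at any single order}, and we find the submaximal number for every $n\geq4d-1$. This is a higher-spin version of the gap phenomenon for point symmetries \cite{KT}. Both facts come from a classification: \textit{a potential loses only $o(n^{2d-1})$ symmetries if and only if it is a Calogero--Moser potential satisfying the locus equations}. No rationality, decay or time independence is assumed.

The potentials that emerge are familiar from integrable systems. In one dimension they include the rational solutions of the KP equation \cite{Kri} and the KdV family of bispectral potentials \cite{DG}. In higher dimensions the static ones come from the locus configurations of Chalykh, Feigin and Veselov \cite{CFV}, possibly with an oscillator term \cite{CO}. Related rings of differential operators are studied in \cite{BEG,BC}. We borrow four ideas from that literature. They are the zero-residue condition of Berest and Veselov \cite{BV}, the Frobenius analysis of \cite{DG,CFV}, Taniguchi's observation that a non-integer coupling forces reflection invariance \cite{Tan}, and Chalykh's construction of intertwiners from an invariant space of functions \cite{Cha,CFV}. Those works start from a potential with poles, or from an eigenfunction of special form. Our starting point is only a dimension count near a regular point.

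\section{Symmetries of the Schr\"odinger equation with a potential}

Consider
\begin{equation}\label{sch}
\hS\psi=0,\qquad \hS=\ii\p_t-H,\qquad H=\tfrac12P^2+V(t,x),\qquad P_i=-\ii\p/\p x_i .
\end{equation}
We take $V$ holomorphic on a connected open subset of $\C^{1+d}$, which covers all real-analytic potentials. Time derivatives can be eliminated from a symmetry by means of \eqref{sch}. A \textit{symmetry} is therefore a differential operator $Q(t,x,\p_x)$ with $[\hS,Q]=0$. Let $\Sy_n$ be the space of germs, at a point, of symmetries of order at most $n$. We shall see that its dimension does not depend on the point.

Two equations are \textit{equivalent} if they are locally related by a Niederer transformation \cite{Nie2},
\begin{equation}\label{equiv}
t'=\int\rho^{-2}dt,\qquad x'=O\,\frac{x-\gamma(t)}{\rho(t)},\qquad \psi=e^{\phi(t,x)}\psi' .
\end{equation}
Here $O$ is a constant complex orthogonal matrix, and $\phi$ is quadratic in $x$ and chosen to preserve the form \eqref{sch}. This transformation preserves $\dim\Sy_n$. It replaces $V$ by $\rho^2(V-V_0)$, where
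\begin{equation}\label{V0}
V_0=\tfrac12\omega(t)x^2+a(t)\cdot x+c(t),\qquad \ddot\rho=-\omega\rho,\qquad \ddot\gamma=-\omega\gamma-a .
\end{equation}
The potentials equivalent to zero are thus those of the form $V_0$.

We call $V$ a \textit{locus potential} if, near some point,
\begin{equation}\label{locus}
V=V_0+\sum_{\nu=1}^K\frac{m_\nu(m_\nu+1)}{2\,\ell_\nu^2},\qquad \ell_\nu=\alpha_\nu\cdot x-\xi_\nu(t),
\end{equation}
and for each $\nu$ and $j=1,\dots,m_\nu$,
\begin{equation}\label{loceq}
(\alpha_\nu\cdot\p_x)^{2j-1}\Big(V-\frac{m_\nu(m_\nu+1)}{2\,\ell_\nu^2}+\ddot\xi_\nu\ell_\nu\Big)=0\quad\hbox{on }\ell_\nu=0 .
\end{equation}
Here $K\geq0$, the $m_\nu$ are positive integers, the $\alpha_\nu\in\C^d$ are constant with $\alpha_\nu\cdot\alpha_\nu=1$, and the hyperplanes $\ell_\nu=0$ are distinct. An example is the Calogero potential $\sum_{i<j}m(m+1)/(x_i-x_j)^2$ with integer $m$. For $d=1$ and all $m_\nu=1$, \eqref{loceq} says that the poles move as classical Calogero--Moser particles in the field $V_0$.

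Define
\begin{gather}
N_d(n)=\frac{(n+d)!\,(n+d+1)!}{n!\,(n+1)!\,d!\,(d+1)!},\nonumber\\
M_d(n)=\frac{2n}{n+d-1}\,N_{d-1}(n),\qquad C_d(n)=\sum_{j=0}^{n-1}N_{d-1}(j),\label{numbers}
\end{gather}
with $N_d(n)=0$ for $n<0$. For $n\geq1$ these are polynomials in $n$, of degrees $2d$, $2d-2$ and $2d-1$ respectively (see Table \ref{T1}). The free equation has $\dim\Sy_n=N_d(n)$, so the number of lost symmetries is
\[
\delta(n)=N_d(n)-\dim\Sy_n .
\]

\begin{theorem}
Let $d\geq1$.
\begin{enumerate}
\item[(i)] If $V$ is not a locus potential, then $\delta(n)\geq C_d(n)$ for all $n\geq1$.
\item[(ii)] If $V$ is a locus potential with $K\geq1$, and $\mu=\sum_\nu m_\nu$, then for all $n\geq 1$
\[
M_d(n)\leq\delta(n)\leq N_d(n)-2N_d(n-2\mu)+N_d(n-4\mu).
\]
The upper bound is $O(n^{2d-2})$.
\item[(iii)] For $V=1/x_1^2$ one has $\delta(n)=M_d(n)$ for all $n\geq1$. A locus potential with $\delta(n)=M_d(n)$ for one $n\geq3$ is equivalent to $1/x_1^2$.
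\end{enumerate}
\end{theorem}

\begin{corollary}
If $\dim\Sy_n=N_d(n)$ for one $n\geq1$, the equation is equivalent to the free one. Every other equation satisfies
\[
\dim\Sy_n\leq N_d(n)-M_d(n)\qquad\hbox{for all } n\geq4d-1 .
\]
Equality holds for one such $n$ if and only if $V$ is equivalent to $1/x_1^2$.
\end{corollary}

\begin{proof}
Both $C_d(n)$ and $M_d(n)$ are positive, which gives the first claim. For the rest it suffices to show that $C_d(n)>M_d(n)$ when $n\geq4d-1$. Induction from $n=0$ gives
\[
C_d(n)\geq\frac{n(n+1)}{(2d-1)(n+d)}\,N_{d-1}(n),
\]
because the inductive step reduces to $n(n+1)+(2d-1)(n+d)\geq(n+d)^2$, that is, to $d^2\geq d$. Hence $C_d(n)/M_d(n)\geq n/(4d-2)$.
\end{proof}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{|c|c|c|c|}
\hline
$d$ & $N_d(n)$ & $M_d(n)$ & $C_d(n)$\\ \hline\hline
1 & $\frac{(n+1)(n+2)}{2}$ & $2$ & $n$\\ \hline
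2 & $\frac{(n+1)(n+2)^2(n+3)}{12}$ & $n(n+2)$ & $\frac{n(n+1)(n+2)}{6}$\\ \hline
3 & $\frac{(n+1)(n+2)^2(n+3)^2(n+4)}{144}$ & $\frac{n(n+1)(n+2)(n+3)}{6}$ & $\frac{n(n+1)(n+2)(n+3)(2n+3)}{120}$\\ \hline
\end{tabular}
\caption{The free equation has $N_d(n)$ symmetries of order at most $n$. The potential $1/x_1^2$ loses $M_d(n)$ of them. Every potential outside the locus class loses at least $C_d(n)$.}
\label{T1}
\end{table}

The remainder of this section prepares the proof. Part (i) is proved in Section \ref{sec3}, and parts (ii) and (iii) in Section \ref{sec4}.

\subsection*{The free algebra}

In terms of the Weyl symbol $q(t,x,p)$ of $Q$, the condition $[\hS,Q]=0$ reads
\begin{equation}\label{moyal}
Dq=\sum_{|\beta|\ {\rm odd}}\frac{(-1/4)^{(|\beta|-1)/2}}{\beta!}\,\p_x^\beta V\,\p_p^\beta q,\qquad D=\p_t+p\cdot\p_x .
\end{equation}
For a polynomial $b(x,p)$, let ${\rm ord}\,b$ be the degree in $p$ of $b(x-tp,p)$, and put $\A_n=\{b:{\rm ord}\,b\leq n\}$. This order is additive on products, and non-zero linear forms have order one.

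After homogenization in $p$, the equation $Dq=0$ is the Killing tensor equation of flat $(d+1)$-dimensional space. The classical description of its solutions \cite{Killing} gives the following facts.
\begin{itemize}
\item The local solutions of $Dq=0$ of degree at most $n$ in $p$ are the functions $b(x-tp,p)$ with $b\in\A_n$.
\item $\A_n$ is spanned by the products of $n$ factors taken from $1$, $x_i$, $p_i$, $J_{ij}=x_ip_j-x_jp_i$. These factors are the $2\times2$ minors of $\left(\begin{smallmatrix}1&0&x\\0&1&p\end{smallmatrix}\right)$.
\item $\A_n$ is the irreducible $GL(d+2)$ module with Young diagram $(n,n)$, and has dimension $N_d(n)$.
\end{itemize}
In particular $\A_n$ is invariant under translations of $(x,p)$, under $GL(d)$ acting on $x$ and $p$ together, and under separate rescalings of $x$ and $p$. By the branching rule, its part of degree one in $(x_1,p_1)$ is the $GL(d+1)$ module $(n,n-1)$, whose dimension is $M_d(n)$.

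Let $\mathcal R_j$ be the span of the products of exactly $j$ factors taken from $x_i$, $J_{ik}$. This is the $GL(d+1)$ module $(j,j)$, of dimension $N_{d-1}(j)$. Its non-zero elements are homogeneous of degree $j$ in $x$. They have order exactly $j$, since elements of $\A_{j-1}$ have degree less than $j$ in $x$. Put
\begin{equation}\label{Y}
Y=\bigoplus_{j=0}^{n-1}p_d^{\,n-1-j}\,\mathcal R_j,\qquad \dim Y=C_d(n).
\end{equation}
The summands have different degrees in $x$. So every non-zero element of $Y$ has order exactly $n-1$, and has degree at least $n-1$ in the variables $(x,p_d)$.

\subsection*{Leading parts}

We shall often assign weights to the variables and replace each function by its part of lowest weight. For a quotient this means the quotient of the lowest parts. The lowest parts of a finite-dimensional space $F$ span a graded space of the same dimension, and each non-zero homogeneous element of it is the lowest part of an element of $F$. If $F$ solves a linear differential equation, this graded space solves the lowest-weight part of the equation.

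\begin{lemma}\label{L1}
Let $F$ be a space of solutions, of degree at most $n$ in $p$, of an equation
\begin{equation}\label{general}
Dq=\sum_\beta E_\beta(t,x)\,\p_p^\beta q ,
\end{equation}
all functions being holomorphic on a polydisc $I\times U$. Fix $s\in I$. For $0\neq q\in F$, the function $q(s,x,p)$ is non-zero, and its part $b$ of top degree in $p$ lies in $\A_n$. These principal symbols span a space of dimension $\dim F$.
\end{lemma}

\begin{proof}
Give $\tau=t-s$, $x$, $p$ the weights $1,0,-1$. Write $q=q^{(0)}+q^{(1)}+\cdots$ in consecutive weights, with $q^{(0)}\neq0$. The operator $D$ lowers the weight by one, and the right side of \eqref{general} does not lower it. Thus $Dq^{(0)}=0$, and $q^{(0)}=b(x-\tau p,p)$ with $0\neq b\in\A_n$. Now set $\tau=0$.
\end{proof}

For \eqref{moyal} the next two weights give
\begin{equation}\label{next}
Dq^{(1)}=0,\qquad Dq^{(2)}=\nabla V(s,x)\cdot\p_pq^{(0)} .
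\end{equation}
We write $B_n\subset\A_n$ for the span of the principal symbols of $\Sy_n$ at time $s$. Its codimension is $\delta(n)$. In particular Sergheyev's bound holds for \eqref{sch} in all dimensions.

Free solutions of degree at most $n$ in $p$ have degree at most $n$ in $(t,x)$. Hence the derivatives of $q$ of order $n+1$ in $(t,x)$ are linear combinations of the derivatives of $Dq$ of order $n$. The $n$-jet of a solution of \eqref{moyal} therefore obeys a closed linear system of ordinary differential equations along any path. So symmetries continue analytically wherever $V$ does, and we may compute $\dim\Sy_n$ on any polydisc in the domain of $V$.

\begin{lemma}\label{L2}
A subspace $B\subset\A_n$ has codimension at least $C_d(n)$ in each of the following cases.
\begin{enumerate}
\item[(a)] At some point of $\C^{2d}$ there are germs of a smooth hypersurface $\Sigma$ and of a non-vanishing holomorphic vector field $\eta$, such that $\eta b=0$ on $\Sigma$ for all $b\in B$.
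\item[(b)] All $b\in B$ are even under $(x_1,p_1)\to(-x_1,-p_1)$.
\item[(c)] $d\geq2$, and all $b\in B$ have degree at most $n$ in $(x,p_d)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Translate the point to the origin and pass to the parts of lowest total degree. We may then assume that $\eta$ is constant and that $\Sigma$ is a linear hyperplane $\ell=0$. Choose a linear form $X$ with $\eta X=1$, proportional to $\ell$ if $\eta\ell\neq0$.

Suppose that $f\in\A_{n-1}$ and $Xf\in B$. We claim that $f$ vanishes on $\Sigma$. If $\eta\ell\neq0$, this holds because $\eta(Xf)=f$ on $\Sigma$. If $\eta\ell=0$, the restriction of $Xf$ to $\Sigma$ is constant along $\eta$ and vanishes where $X=0$, so it is zero. Thus $f\in\ell\A_{n-2}$. The codimension of $B$ is therefore at least $\dim(\A_{n-1}/\A_{n-2})\geq\dim Y$.

(b) Split $Y=Y_+\oplus Y_-$ into even and odd parts. Then $x_1Y_++Y_-$ consists of odd elements of $\A_n$. The sum is direct, since the non-zero elements of the two summands have orders $n$ and $n-1$.

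(c) The non-zero elements of $J_{1d}Y\subset\A_n$ have degree at least $n+1$ in $(x,p_d)$.
\end{proof}

The last lemma concerns integrals of the classical equation $\ddot x=-E(t,x)$.

\begin{lemma}\label{L3}
Let $F$ be a space of solutions of $Dq=E\cdot\p_pq$ of degree at most $n$ in $p$. Then $\dim F\leq N_d(n)-C_d(n)$ in each of the following cases.
\begin{enumerate}
\item[(a)] $d\geq2$, and the matrix $\p E_i/\p x_j$ is not everywhere a multiple of the identity.
\item[(b)] $d=1$, $E=cx^{k-1}$ with $c\neq0$ and an integer $|k|\geq3$, and $F$ consists of rational functions.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Measure $x$ and $p$ from a trajectory, so that $E(t,0)=0$. After a shift of time and a linear change of $x$ and $p$, we may assume $\p E_d/\p x_1=-1$ at the origin. Give $t$ and $x_1$ weight $1$, $x_d$ weight $3$, and the other $x_j$ weight $2$. Give $p_i$ the weight of $x_i$ minus one. The lowest parts are then polynomial integrals of $\ddot x=x_1e_d$. Such an integral is a polynomial $b$ in the initial data
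\[
x-tp+\big(\tfrac12t^2x_1-\tfrac16t^3p_1\big)e_d,\qquad p-\big(tx_1-\tfrac12t^2p_1\big)e_d .
\]
The bound on its degree in $p$ says that $\p_v^{\,n+1}b=0$ for all vectors
\[
v=\big(-tu+\tfrac{\epsilon}{3}t^3u_1e_d,\;u\big),\qquad u\in\C^d,\quad t\in\C,
\]
with $\epsilon=1$. Dividing the arguments $x_d,p_d$ of $b$ by $\epsilon$ gives the same statement for any $\epsilon\neq0$. Let $b^\circ$ be the part of $b$ of top degree in $(x_d,p_d)$. Then $\p_v^{\,n+1}b^\circ=0$ for every limit $v$ of these vectors with $\epsilon\to0$.

Keeping $t$ and $u$ fixed gives $b^\circ\in\A_n$. Next fix generic $w\in\C^d$ and $u_d$, and put
\[
u_j=-w_j/t\quad(j<d),\qquad \epsilon=-3(w_d+tu_d)/(t^2w_1).
\]
As $t\to\infty$ we have $\epsilon\to0$ and $v\to(w,u_de_d)$. So $b^\circ$ has degree at most $n$ in $(x,p_d)$, and Lemma \ref{L2}(c) applies.

(b) Here $C_1(n)=n$. Suppose $\dim F>N_1(n)-n$, and apply Lemma \ref{L1} at a generic time $s$. The space of principal symbols meets the span of $x,\dots,x^n$, so some $q\in F$ has $q(s,x,p)=f(x)$ with $f$ non-constant. On a trajectory with $p^2=\mathcal E-2cx^k/k$ and $\mathcal E\neq0$, we have $q(t,x,p)=f(x(s))$. This is an algebraic relation between $t$ and $x$, and setting $t=s$ shows that it is non-trivial. Hence $t=\int(\mathcal E-2cx^k/k)^{-1/2}dx$ is algebraic in $x$. By Chebyshev's theorem on binomial integrals \cite{Cheb}, this integral is elementary only if $1/k$ or $1/k-1/2$ is an integer. This contradicts $|k|\geq3$.
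\end{proof}

\section{From higher-spin symmetries to Calogero--Moser potentials}\label{sec3}

Throughout this section we assume that
\begin{equation}\label{hyp}
\delta(n)<C_d(n)\qquad\hbox{for some }n\geq1 ,
\end{equation}
and we prove that $V$ is a locus potential. We work on a polydisc $I\times U$. Let $\M$ be the field of meromorphic functions of $t\in I$.

\subsection*{The potential is rational}

Fix $s\in I$. The principal symbols at time $s$ of all symmetries span an algebra $B\subset\C[x,p]$, graded by the degree in $p$. By \eqref{hyp} and Lemma \ref{L2}(a), no non-zero local vector field annihilates $B_n$. So the differentials $db$, $b\in B$, span the cotangent space at a generic point, and $\C(x,p)$ is algebraic over the field of fractions of $B$.

We claim that \textit{every symmetry is rational in $x$ at time $s$}. If $Q(s)$ has order at most $l$, write its symbol as $q_l+q_{l-1}+\cdots$, by degree in $p$. Suppose the claim fails. Let $k$ be the least integer for which some $q_{l-k}$ is not rational, over all $Q$ and $l$. Lemma \ref{L1} and the first equation in \eqref{next} give $k\geq2$.

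Choose a $\C(x)$-linear functional $\Lambda$ on the meromorphic functions on $U$ that kills $1$, but not all the coefficients of that $q_{l-k}$. Define
\[
\zeta:B\to\C(x)[p],\qquad \zeta(q_l)=\Lambda(q_{l-k}),
\]
with $\Lambda$ applied to each coefficient. This is well defined: if $q_l=0$, then $q_{l-k}$ is rational by the minimality of $k$. In a Moyal product, the component of degree $l+l'-k$ is $q_{l-k}q'_{l'}+q_lq'_{l'-k}$ plus terms that are rational, again by minimality. So $\zeta$ is a non-zero derivation of degree $-k$.

It extends uniquely to a derivation of $\C(x,p)$, which by uniqueness also has degree $-k$. Its components $\zeta(x_i)$ and $\zeta(p_i)$ are homogeneous in $p$ of the negative degrees $-k$ and $1-k$, and they are not all zero. One of them therefore has a pole along an irreducible hypersurface $h(x,p)=0$, where $h$ depends on $p$. Let $j\geq1$ be the largest order of such a pole along $h=0$, and put $\eta=h^j\zeta$. At a generic point of the hypersurface, $\eta$ is holomorphic and non-zero. On the other hand $\eta b=0$ on the hypersurface for all $b\in B$, because $\zeta(b)$ is polynomial in $p$. By Lemma \ref{L2}(a) this contradicts \eqref{hyp}, and the claim follows.

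A holomorphic function $f$ on $I\times U$ is rational in $x$ for every $t$ if and only if $f\in\M(x)$. Indeed, in the first case there is a $j$ such that the functions $x^\beta$, $x^\beta f$ with $|\beta|\leq j$ are linearly dependent for uncountably many $t$. The maximal minors of their matrix of Taylor coefficients then vanish identically, so they are dependent over $\M$. For the converse, clear denominators and cancel common powers of $t-s$.

Hence $q$ and $Dq$ lie in $\M(x)[p]$ for every symmetry. The part of \eqref{moyal} of top degree in $p$ at $t=s$ shows that $\nabla V(s,x)\cdot\p_pb$ is rational for all $b\in B$. The vectors $\p_pb$ span $\C^d$ generically, so $\nabla V(s,x)$ is rational.

Now restrict the second equation in \eqref{next} to a generic line $x=y+\tau p$:
\[
\frac{d}{d\tau}\,q^{(2)}(\tau,y+\tau p,p)=\nabla V(s,y+\tau p)\cdot(\p_p-\tau\p_y)\,b(y,p).
\]
The left side is the derivative of a rational function of $\tau$, so it has no residues. At a pole $\tau_*(y,p)$, the local vector field
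\[
{\rm Res}_{\tau_*}(\nabla V)\cdot\p_p-{\rm Res}_{\tau_*}(\tau\nabla V)\cdot\p_y
\]
thus annihilates $B$, and must vanish. So $\frac{d}{d\tau}V(s,y+\tau p)$ contains neither $(\tau-\tau_*)^{-1}$ nor $(\tau-\tau_*)^{-2}$. A closed rational one-form on $\C^d$ without residues has a rational primitive. Since $s$ was arbitrary, we obtain
\begin{equation}\label{res}
V\in\M(x),\qquad {\rm Res}_{\tau_*}V(s,y+\tau p)=0 .
\end{equation}
The potential and its symmetries are now meromorphic on $I\times\C^d$. From here on $s$ is generic, and we shrink $I$ when needed.

\subsection*{Poles and growth at infinity}

Near a generic point of a polar component, write $V=uh^{-k}$ with $u\neq0$ and $\alpha=\nabla_xh\neq0$. Take that point to be $(s,0)$. The case $k=1$ is excluded by \eqref{res}.

Give $\tau,x,p$ the weights $k+2,\,2,\,-k$. Then $D$ has weight $-k-2$, and the term $\beta$ of \eqref{moyal} has weight at least $-k-2+(|\beta|-1)(k-2)$. If $k\geq3$, the lowest parts of $\Sy_n$ are classical integrals for a potential proportional to $(\alpha\cdot x)^{-k}$. Lemma \ref{L3} then contradicts \eqref{hyp}. Hence $k=2$, and the lowest parts solve \eqref{moyal} for a potential $g/(\alpha\cdot x)^2$ with $g\neq0$.

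Suppose that $\alpha\cdot\alpha=0$, so that $d\geq2$. A common linear change of $x$ and $p$ preserves $D$ and makes $\alpha\cdot x=x_1$ and $\alpha\cdot\p_p=\p_{p_d}$. Give $x_1,p_1$ weight $1$, give $x_d,p_d$ weight $-3$, and give the other variables weight $0$. Then $D$ has weight $0$, and the term of order $j$ in \eqref{moyal} has weight $2j-2$. The limit equation is $Dq=-2gx_1^{-3}\p_{p_d}q$, which Lemma \ref{L3}(a) excludes. So $\alpha\cdot\alpha\neq0$.

For $k=2$, the residue condition \eqref{res} reads
\[
u\,(p\cdot\nabla)^2h=(p\cdot\nabla u)(p\cdot\nabla h)\qquad\hbox{on }h=0,\ \hbox{for all }p .
\]
Taking $p$ tangent shows that the hypersurface is a hyperplane at each time. Choose $h$ affine in $x$. The same identity then gives $\nabla u=0$ on $h=0$, so $V-g(t)/h^2$ is regular there for some $g(t)$. Therefore
\begin{equation}\label{form}
V=V_0+\sum_\nu\frac{g_\nu(t)}{\ell_\nu^2},\qquad \ell_\nu=\alpha_\nu(t)\cdot x-\xi_\nu(t),\qquad\alpha_\nu\cdot\alpha_\nu=1,
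\end{equation}
where $V_0$ is, so far, some polynomial in $x$.

Suppose $V_0$ has degree $k\geq2$. Give $\tau,x,p$ the weights $k-2,\,-2,\,-k$. Then $D$ has weight $2-k$, and the term $\beta$ has weight at least $2-k+(|\beta|-1)(k+2)$. The lowest parts of $\Sy_n$ are thus classical integrals for the top homogeneous part of $V_0$, taken at $t=s$ if $k>2$. For $d=1$, Lemma \ref{L3}(b) forces $k=2$. For $d\geq2$, Lemma \ref{L3}(a) forces the Hessian of this part to be a multiple of the identity. Such a Hessian is independent of $x$, by the symmetry of third derivatives. In all cases $V_0$ has the form \eqref{V0}.

\subsection*{The locus equations}

Fix one hyperplane in \eqref{form} and drop its index. Put $x=O(t)y+\xi\alpha$, where $O$ is orthogonal and $Oe_1=\alpha$. Write $y=(r,y')$, so that $r=\ell$. The derivative $\p_t$ becomes $\p_t-w\cdot\p_y$, where $w=\Theta y+v(t)$ and $\Theta=O^T\dot O$. The substitution $\psi=e^{\ii rw_1}\psi'$ removes the term linear in $\p_r$ and gives
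\begin{equation}\label{frame}
2\hS=\p_r^2-\frac{2g(t)}{r^2}+\lambda+\sum_{l\geq0}r^lc_l,\qquad \lambda=2\ii\p_t+\p_{y'}^2 .
\end{equation}
The $c_l$ are operators of order at most one in $y'$, with holomorphic coefficients in $(t,y')$. The first order part of $c_1$ is $4\ii\sum_j\Theta_{1j}\p_{y_j}$. If $O$ is constant, then
\begin{equation}\label{cl}
\sum_lr^lc_l=\dot\xi^2-2\big(V-g/r^2+\ddot\xi\,r\big).
\end{equation}

Take a generic point of $r=0$ as origin. Near it the elements of $\Sy_n$ have poles only on $r=0$. Give $\tau$ weight $2$ and $y$ weight $1$. The lowest parts $Q^\circ$ of the elements $Q\in\Sy_n$ are symmetries for the potential $g(s)/r^2$. By Lemmas \ref{L1} and \ref{L2}(b), they are not all even in $r$. Choose $Q$ such that the odd part $Q^\circ_-$ of $Q^\circ$ is non-zero. This odd part is itself a symmetry for $g(s)/r^2$.

Write $2g(s)=m(m+1)$ with ${\rm Re}\,m\geq-1/2$. The limit equation has the formal solutions
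\[
\Psi^\circ f=\sum_{j\geq0}a_jr^{m+1+2j}\lambda^jf,\qquad a_0=1,\quad a_j=-\frac{a_{j-1}}{2j(2m+2j+1)},
\]
where $f(t,y')$ is arbitrary. We have $Q^\circ_-\Psi^\circ\neq0$. Otherwise take $f=e^{\kappa t+z\cdot y'}$ and vary $\kappa$. For each $t,y',z$ this produces infinitely many independent solutions of one ordinary differential equation in $r$, which forces $Q^\circ_-=0$.

The solutions $Q^\circ_-\Psi^\circ f$ contain only exponents in $m+2\mathbb Z$. The lowest exponent of a non-zero solution is $m+1$ or $-m$. Here it must be $-m$, so $m$ is an integer, and $m\geq1$ because $g(s)\neq0$. As $s$ is generic, $g=m(m+1)/2$ is constant.

A series $\sum_jr^jX_j$, whose coefficients are differential operators in $(t,y')$, is annihilated by \eqref{frame} exactly when
\begin{equation}\label{rec}
\sigma_jX_j=\lambda X_{j-2}+\sum_{l\geq0}c_lX_{j-2-l},\qquad \sigma_j=(m+j)(m+1-j).
\end{equation}
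There is a solution $\Psi=r^{m+1}+\cdots$, and its part of lowest weight is $\Psi^\circ$. Then $Q\Psi=\sum_j r^jX_j$ also solves \eqref{rec}, so $X_j=0$ for $j<-m$. Moreover $X_{-m}\neq0$, since its part of lowest weight is the coefficient of $r^{-m}$ in $Q_-^\circ\Psi^\circ$.

Solve \eqref{rec} for $-m<j<m+1$, where $\sigma_j>0$. The equation at $j=m+1$ becomes $RX_{-m}=0$. Here $R$ is a sum, with positive coefficients, of all words of total length $2m+1$ in the letters $\lambda$, of length $2$, and $c_l$, of length $l+2$. The ring of differential operators has no zero divisors, so $R=0$.

Suppose that $c_{2j-1}$ is the first non-zero $c_l$ with odd index, and that $j\leq m$. Each word contains a letter of odd length. A non-zero word thus contains at most $m-j$ letters $\lambda$, with equality only for the rearrangements of $\lambda^{m-j}c_{2j-1}$. The coefficient of $\p_t^{m-j}$ in $R$ is then a non-zero multiple of $c_{2j-1}$, a contradiction. Hence
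\[
c_1=c_3=\dots=c_{2m-1}=0 .
\]
From $c_1=0$ we get $\Theta e_1=0$, that is, $\dot\alpha=0$. We may therefore take $O$ constant, and by \eqref{cl} these equations become \eqref{loceq}. This proves part (i).

\section{From Calogero--Moser potentials to higher-spin symmetries}\label{sec4}

Let $V$ be a locus potential with $K\geq1$, and let $\hS_0$ be the Schr\"odinger operator of $V_0$. Put
\[
A(t,x)=\prod_\nu\ell_\nu^{m_\nu},\qquad A_\infty(x)=\prod_\nu(\alpha_\nu\cdot x)^{m_\nu}.
\]
Adapting \cite{Cha,CFV} to moving poles, let $\mathcal W$ be the space of $\psi\in A^{-1}\M[x]$ with the following property. For each $\nu$, the Laurent expansion of $e^{-\ii\dot\xi_\nu\ell_\nu}\psi$ normal to $\ell_\nu=0$ contains only the exponents
\begin{equation}\label{expo}
-m_\nu,\ -m_\nu+2,\ \dots\qquad\hbox{and}\qquad m_\nu+1,\ m_\nu+3,\ \dots
\end{equation}
This space contains $A\,\M[x]$. By \eqref{frame}, \eqref{cl} and \eqref{loceq} it is preserved by $\hS$.

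Define the total degree of an operator by counting $x$ and $p$ with degree one, where the degree of a rational function is its degree at infinity. Let $\mathcal T$ be the $\M$-vector space of differential operators in $x$, with coefficients in $\M(x)$, that map $\M[x]$ into $\mathcal W$ and have total degree at most $\mu$. It contains $A$. It is finite-dimensional, because for $T\in\mathcal T$ the operator $AT$ preserves polynomials, and so has a polynomial symbol of total degree at most $2\mu$.

The map
\[
T\mapsto\hS T-T\hS_0=\ii\dot T-[\tfrac12P^2+V_0,\,T]-(V-V_0)T
\]
does not raise the total degree, so it preserves $\mathcal T$. In a basis of $\mathcal T$, the equation $\hS T=T\hS_0$ is therefore a linear system of ordinary differential equations in $t$. After shrinking $I$ to avoid singular points, we obtain for each $s\in I$ a solution with
\[
\hS T_s=T_s\hS_0,\qquad T_s|_{t=s}=A(s,x).
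\]

The symbol of $T_s$ obeys an equation of the form \eqref{general}. By Lemma \ref{L1} its principal symbol is polynomial at every time, so $T_s$ has order at most $\mu$. Its part of total degree $\mu$ solves $Dq=\omega\,x\cdot\p_pq$ with initial value $A_\infty(x)$. That part is therefore $A_\infty(ux+vp)$, with scalar functions $u(t)$ and $v(t)=s-t+\cdots$. For $s'\neq s$ close to $s$, the principal symbol of $T_{s'}$ at time $s$ is thus a non-zero multiple of $A_\infty(p)$.

The potential $V(-t,x)$ is also a locus potential. Applying the construction to it, reversing time and taking formal transposes, we obtain operators $T'_s$ with $T_s'\hS=\hS_0T'_s$. They have the same order bound, and the same principal symbols up to non-zero factors.

If $X$ is a symmetry of $\hS_0$ of order at most $n-2\mu$, then $T_sXT'_s$ and $T_{s'}XT'_{s'}$ belong to $\Sy_n$. Since $V_0$ is equivalent to zero, the principal symbols of these $X$ span $\A_{n-2\mu}$. Hence
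\[
B_n\supset A(s,x)^2\A_{n-2\mu}+A_\infty(p)^2\A_{n-2\mu}.
\]
The two prefactors are coprime and have order $2\mu$. So the two summands intersect in $A^2A_\infty^2\A_{n-4\mu}$, and $\dim\Sy_n\geq2N_d(n-2\mu)-N_d(n-4\mu)$. This is the upper bound in (ii).

It follows that \eqref{hyp} holds for large $n$. By Section \ref{sec3}, all symmetries are then rational in $x$. Choose Euclidean coordinates in which one of the hyperplanes is $x_1=0$ at time $s$. The polar part along it of the right side of the second equation in \eqref{next} is
\[
-m(m+1)\,x_1^{-3}\,\big(\p_{p_1}b-\tau\p_{x_1}b\big)(x-\tau p,p).
\]
If $q^{(2)}$ has a pole of order $k\geq1$ there, then $Dq^{(2)}$ has a pole of order $k+1$, with leading coefficient divisible by $p_1$. So the coefficient of $x_1^{-3}$ vanishes at $p_1=0$, for every $\tau$. This gives
\begin{equation}\label{cusp}
\p_{x_1}b=\p_{p_1}b=0\quad\hbox{on }x_1=p_1=0,\qquad\hbox{for all }b\in B_n .
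\end{equation}
In other words, $b$ has no part of degree one in $(x_1,p_1)$. That part of $\A_n$ has dimension $M_d(n)$, which completes the proof of (ii).

\subsection*{The inverse square potential}

Let $V=1/x_1^2$. We show that every $b\in\A_n$ satisfying \eqref{cusp} gives a symmetry.

In one variable put $H_1=-\frac12\p_x^2+x^{-2}$, so that $H_1x^j=-\frac12(j+1)(j-2)x^{j-2}$. The span of $x^{-1},x,x^2,x^3,\dots$ is preserved by $H_1$, and by $x^k$ for every integer $k\geq0$ other than $1$. For such $k$, homogeneity gives
\[
{\rm ad}_{H_1}^{\,k+1}(x^k)=x^{-k-2}\varphi(x\p_x),\qquad\deg\varphi\leq k+1 .
\]
This operator preserves the same span. So $\varphi$ vanishes at the $k+2$ points $-1$, $1,\dots,k$ and $k+2$, and $\varphi=0$.

Define a linear map on the polynomials in $(x,p)$ without linear part by
\[
\theta\big((p\,\p_x)^jx^k\big)=(\ii\,{\rm ad}_{H_1})^j(x^k),\qquad 0\leq j\leq k,\quad k\neq1 .
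\]
It sends each monomial to an operator with that principal symbol. Since $\varphi=0$, it intertwines $p\,\p_x$ with $\ii\,{\rm ad}_{H_1}$. Apply $\theta$ in $(x_1,p_1)$ and Weyl ordering in the other variables, and call the resulting injective map $\widehat\theta$. For $b\in\A_n$ satisfying \eqref{cusp}, the operator
\[
Q(t)=\widehat\theta\big(b(x-tp,p)\big)
\]
has order at most $n$ and satisfies $\dot Q+\ii[H,Q]=0$. Hence $\delta(n)=M_d(n)$.

Conversely, let a locus potential have $\delta(n)=M_d(n)$ for some $n\geq3$. Then $K\geq1$, and $B_n$ is the whole subspace of $\A_n$ defined by \eqref{cusp}. In particular it contains $x_1^2$, $x_1^3$ and $x_2,\dots,x_d$. Condition \eqref{cusp} for any hyperplane $\nu$ says that $\alpha_\nu\cdot\p_x$ annihilates these functions on $\ell_\nu=0$. This forces $\ell_\nu=\pm x_1$ at time $s$, so $K=1$.

The first equation in \eqref{loceq} now reads $\ddot\xi=-\omega\xi-a\cdot\alpha$. We can therefore choose $\gamma$ in \eqref{V0} with $\alpha\cdot\gamma=\xi$, and \eqref{equiv} takes the potential to $m(m+1)/(2x_1^2)$. For this potential, at a generic time $s$, there is again a symmetry with $Q(s)=x_1^3$. Since $x_1^{-m}$ solves \eqref{sch}, so does $Qx_1^{-m}$. By \eqref{rec}, with all $c_l=0$, the latter contains only the exponents \eqref{expo}. At time $s$ it equals $x_1^{3-m}$. Hence $3-m\geq m+1$, and $m=1$. This proves (iii).

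\section{Conclusions}

We have shown that counting higher-spin symmetries divides Schr\"odinger equations into three classes. Equations equivalent to the free one lose no symmetries. Locus potentials with poles lose a number of order $n^{2d-2}$, and the smallest such loss belongs to $1/x_1^2$. All other potentials lose at least $C_d(n)$, which is of order $n^{2d-1}$.

The exponent $2d-1$ cannot be improved. The potential $V=-1/\cosh^2x_1$ is not a locus potential, and $T=\p_{x_1}-\tanh x_1$ intertwines it with the free equation. The symmetries $TXT^{\rm t}$, with $X$ a free symmetry, give $\delta(n)\leq N_d(n)-N_d(n-2)=O(n^{2d-1})$.

The extension of higher-spin symmetry to general quadratic Hamiltonians was raised in \cite{Val}. For any quadratic potential the initial positions and momenta are first order symmetries, and they generate a Weyl algebra. An anisotropic oscillator, however, is not a locus potential. It has fewer symmetries than the free particle at every order $n\geq1$, so no isomorphism between the two symmetry algebras can preserve the order. It also shows that some restriction on $n$ is needed in the Corollary: for $d=2$ it has five symmetries of order at most one, while $1/x_1^2$ has three.

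For static poles and $V_0=0$, equations \eqref{loceq} are the locus equations of \cite{CFV}, where they are shown to yield wave equations obeying Huygens' principle. Our theorem characterizes the locus class by a symmetry count. It does not list the solutions of \eqref{loceq}, which is an open problem already in the static case \cite{BC}. We have also left open the exact submaximal dimension in general for $n<4d-1$, and the extension to magnetic fields and curved space.

\begin{thebibliography}{99}
\bibitem{Nie} U. Niederer, Helv. Phys. Acta \textbf{45} (1972) 802.
\bibitem{Hag} C. R. Hagen, Phys. Rev. D \textbf{5} (1972) 377.
\bibitem{Nie2} U. Niederer, Helv. Phys. Acta \textbf{46} (1973) 191; \textbf{47} (1974) 167.
\bibitem{Boyer} C. P. Boyer, Helv. Phys. Acta \textbf{47} (1974) 589; A. G. Nikitin, arXiv:1706.04555.
\bibitem{Val} M. Valenzuela, \textit{Higher-spin symmetries of the free Schr\"odinger equation}, arXiv:0912.0789.
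\bibitem{East} M. Eastwood, \textit{Higher symmetries of the Laplacian}, Ann. of Math. \textbf{161} (2005) 1645.
\bibitem{NOF} A. G. Nikitin, S. P. Onufriichuk and W. I. Fushchych, \textit{Higher symmetries of the Schr\"odinger equation}, Theor. Math. Phys. \textbf{91} (1992) 514.
\bibitem{BMM} X. Bekaert, E. Meunier and S. Moroz, \textit{Symmetries and currents of the ideal and unitary Fermi gases}, arXiv:1111.3656.
\bibitem{Gundry} J. Gundry, \textit{Higher symmetries of the Schr\"odinger operator in Newton--Cartan geometry}, arXiv:1601.02797.
\bibitem{Nik} A. G. Nikitin, \textit{Higher order symmetries for linear and nonlinear Schr\"odinger equations}, arXiv:1603.01715.
\bibitem{FN} W. I. Fushchych and A. G. Nikitin, J. Math. Phys. \textbf{38} (1997) 5944.
\bibitem{Ser} A. Sergheyev, \textit{On time-dependant symmetries of Schr\"odinger equation}, arXiv:math/9802124.
\bibitem{KT} B. Kruglikov and D. The, \textit{The gap phenomenon in parabolic geometries}, J. Reine Angew. Math. \textbf{723} (2017) 153.
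\bibitem{Kri} I. M. Krichever, Funct. Anal. Appl. \textbf{12} (1978) 59.
\bibitem{DG} J. J. Duistermaat and F. A. Gr\"unbaum, \textit{Differential equations in the spectral parameter}, Commun. Math. Phys. \textbf{103} (1986) 177.
\bibitem{CFV} O. A. Chalykh, M. V. Feigin and A. P. Veselov, \textit{Multidimensional Baker--Akhiezer functions and Huygens' principle}, Commun. Math. Phys. \textbf{206} (1999) 533, arXiv:math-ph/9903019.
\bibitem{CO} O. A. Chalykh and A. A. Oblomkov, \textit{Harmonic oscillator and Darboux transformations in many dimensions}, Phys. Lett. A \textbf{267} (2000) 256.
\bibitem{BEG} Yu. Berest, P. Etingof and V. Ginzburg, \textit{Cherednik algebras and differential operators on quasi-invariants}, Duke Math. J. \textbf{118} (2003) 279.
\bibitem{BC} Yu. Berest and O. Chalykh, \textit{Deformed Calogero--Moser operators and ideals of rational Cherednik algebras}, arXiv:2002.08691.
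\bibitem{BV} Yu. Berest and A. P. Veselov, Russian Math. Surveys \textbf{53}:1 (1998) 208; Lett. Math. Phys. \textbf{52} (2000) 103.
\bibitem{Tan} K. Taniguchi, \textit{On the symmetry of commuting differential operators with singularities along hyperplanes}, arXiv:math-ph/0309011.
\bibitem{Cha} O. A. Chalykh, \textit{Darboux transformations for multidimensional Schr\"odinger operators}, Russian Math. Surveys \textbf{53}:2 (1998) 377.
\bibitem{Killing} M. Takeuchi, Tsukuba J. Math. \textbf{7} (1983) 233; G. Thompson, J. Math. Phys. \textbf{27} (1986) 2693; R. G. McLenaghan, R. Milson and R. G. Smirnov, C. R. Math. Acad. Sci. Paris \textbf{339} (2004) 621.
\bibitem{Cheb} P. L. Chebyshev, \textit{Sur l'int\'egration des diff\'erentielles irrationnelles}, J. Math. Pures Appl. \textbf{18} (1853) 87.
\end{thebibliography}

\end{document}
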